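\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\title{Packing bounds for the Metric Dimension of Cartesian Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how many landmarks are needed to identify every vertex of the $n$-th Cartesian power of a fixed connected graph from its distances to the landmarks. Coin weighing and static Mastermind are special cases. Jiang and Polyanskii conjectured that for a graph with $p$ vertices the answer is $(2+o(1))\,n\log p/\log n$, the value suggested by an entropy count. They made the same conjecture for integer matrices with $p$ rows. We disprove both conjectures and identify the quantity that replaces $p$.

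In the worst-case setting we prove necessary and sufficient conditions in terms of a packing exponent $\rho$, which measures how densely the powers of the set of rows can be packed by a lattice. The two conditions match under a linear non-degeneracy assumption, satisfied for instance by all vertex-transitive graphs and all isometric subgraphs of hypercubes. The answer is then $(2+o(1))\,n\log\rho/\log n$. We give a graph with $29$ vertices for which $\rho>29+1/6$. For matrices, the true answer can exceed the conjectured one by a factor arbitrarily close to two, and it never exceeds it by more.

If a vanishing fraction of the vertices may be misidentified, the conjectured value is correct for every graph. The failure of the conjectures is therefore a zero-error phenomenon.
\end{abstract}

\section{Introduction}
Let $G$ be a connected graph with vertex set $[p]=\{1,\ldots,p\}$ and distance matrix $M$. An unknown vertex $\bX\in[p]^n$ of the Cartesian power $G^{\square n}$ is observed through its distances
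\begin{equation}\label{eq:model}
Y_{\bs}(\bX)=\sum_{t=1}^n M_{X_t,s_t},\qquad \bs\in S,
\end{equation}
to a set $S$ of landmarks chosen in advance. The set $S$ is \emph{resolving} if these observations determine $\bX$. The least size of a resolving set is the \emph{metric dimension} of $G^{\square n}$.

Equation~(\ref{eq:model}) makes sense for any $p\times q$ integer matrix $M$ with $p\ge2$, where now $S\subseteq[q]^n$. We write $m(M,n)$ for the least size of a resolving set. Throughout, $M$ is fixed, $n\to\infty$, and \emph{no two rows of $M$ differ by a multiple of the all-ones vector $\one$}. Distance matrices satisfy this assumption, and without it there is no resolving set for $n\geq2$.

The signal carries $n\log p$ bits. An observation typically fluctuates by about $\sqrt n$, so it carries about $\frac12\log n$ bits. Jiang and Polyanskii \cite{JP} conjectured that this count gives the truth:
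\begin{equation}\label{eq:conj}
m(M,n)=(2+o(1))\,\frac{n\log p}{\log n}.
\end{equation}
Their first conjecture asserts (\ref{eq:conj}) for every connected graph. Their second asserts it for every integer matrix as above.

\subsection{Bounds for Exact Identification}
We show that both conjectures are false. To each finite set $A$ of integer vectors we attach a packing exponent $\rho(A)\ge|A|$, defined in Section~\ref{sec:setup}. Let $\rho_-(M)$ be the exponent of the set of rows of $M$, and let $\rho_+(M)$ be the exponent of the same rows taken modulo $\one$. We prove that
\[
(2-o(1))\,\frac{n\log\rho_-(M)}{\log n}\ \le\ m(M,n)\ \le\ (2+o(1))\,\frac{n\log\rho_+(M)}{\log n}.
\]
The two exponents coincide unless $\one$ is a linear combination of differences of rows. Outside that degenerate case, the bounds determine $m(M,n)$ asymptotically. We then show that deleting three suitable vertices from a hypercube produces a graph with $\rho_-=\rho_+>p$. Table~\ref{tab:summary} collects the bounds.

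One counting step in the converse uses an entropy bound like the one that Aeron, Saligrama and Zhao \cite{ASZ} used for sparse recovery. They test a worst-case requirement against a chosen prior and bound the entropy of the observations by that of a Gaussian. The outcome is a number of source bits per measurement, which they call the sensing capacity. In our problem a prior on signals has at most $n\log p$ bits, so it cannot refute (\ref{eq:conj}). We put the prior on \emph{differences} of signals instead. This shows that a resolving set maps all differences into a set of size $n^{(1/2+o(1))|S|}$. Hashing that set modulo a prime turns the resolving set into a dense lattice packing, and such packings need not exist.

\textbf{Related Literature}- For $G=K_2$ the problem is non-adaptive coin weighing. There (\ref{eq:conj}) follows from the lower bound of Erd\H{o}s and R\'enyi \cite{ER} and the constructions of Lindstr\"om \cite{Lin65} and of Cantor and Mills \cite{CM}. Pippenger \cite{Pip} proved the lower bound by an entropy argument. Complete graphs correspond to static Mastermind \cite{Chv}, and the graph formulation is developed in \cite{ST,Cac}.

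The closest work is \cite{JP}. It proves the two bounds displayed above with $p$ in place of $\rho_-$ and with a parameter $r(M)$ in place of $\rho_+$. Here $r(M)$ is the least length of an arithmetic progression containing the entries of $Mw$, over all integer vectors $w$ with zero sum for which these entries are distinct. This gives (\ref{eq:conj}) for complete graphs, paths, cycles and complete bipartite graphs. We know of no later progress on either conjecture. Our exponents satisfy $\rho_-\ge p$ and $\rho_+\le r(M)$, and each inequality can be strict.

Two of our tools are borrowed. The construction uses Lindstr\"om's M\"obius inversion \cite{Lin71} in the form given in \cite{JP}; what we add is the passage from a lattice packing to the weights that this device needs. The exponent $\rho$ is a lattice analogue of Shannon's zero-error capacity \cite{Sha}, and we bound it with the positive definite functions of Delsarte \cite{Del} and Lov\'asz \cite{Lov}.

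\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\multicolumn{3}{|c|}{VALUE OF $c$ IN THE BOUND $(2+o(1))\,n\log c/\log n$}\\
\hline
 & Necessity & Sufficiency\\
\hline
Worst case, Jiang and Polyanskii \cite{JP} & $p$ & $r(M)$\\
Worst case, any $M$ (this paper) & $\rho_-(M)$ & $\rho_+(M)$\\
Worst case, non-degenerate $M$ (this paper) & $\rho(M)$ & $\rho(M)$\\
Vanishing error, any $M$ (Section~\ref{sec:bayes}) & $p$ & $p$\\
\hline
\end{tabular}
\caption{\small Bounds on the number of landmarks. For non-degenerate $M$, the number $\rho(M)$ is the common value of $\rho_-(M)$ and $\rho_+(M)$.}\label{tab:summary}
\end{center}
\end{table}

\subsection{Bounds for Identification with Vanishing Error}
For comparison, we let $\bX$ be uniformly distributed and ask only that the probability of error tend to zero. The right side of (\ref{eq:conj}) is then necessary and sufficient for every $M$.

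\textbf{Related Literature}- This part uses standard arguments: Fano's inequality as in \cite{ASZ}, and random landmarks as in \cite{ER,Chv}. We include it to show where the entropy count is valid.

Section~\ref{sec:setup} defines the packing exponent. Section~\ref{sec:worst} states and proves the worst-case results. Section~\ref{sec:bayes} treats vanishing error and records what remains open. Three lemmas are proved in the Appendix.

\section{Problem Set-up}\label{sec:setup}
Logarithms are to base two, and implied constants may depend on $M$. The rows of $M$ are $M_1,\ldots,M_p\in\Z^q$, and $K=\max_{i,j}\|M_i-M_j\|_2$. We write $e_j$ for the standard basis vectors and $\|\cdot\|_F$ for the Frobenius norm.

\paragraph{Packing Exponent:} For a finite nonempty set $A\subset\Z^d$, let $L(A)$ be the group generated by the difference set $A-A$. A \emph{lattice packing} for $A$ is a subgroup $\Lambda\subseteq L(A)$ of finite index such that
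\[
\Lambda\cap(A-A)=\{0\}.
\]
Equivalently, the translates of $A$ by $\Lambda$ are disjoint. Any large multiple of $L(A)$ is a lattice packing. Let $\iota(A)$ be the least index of one. Then $\iota(A)\ge|A|$, because the points of $A$ lie in distinct cosets.

We have $L(A^n)=L(A)^n$, and a product of packings is a packing. So $\iota(A^n)$ is submultiplicative in $n$, and the following limit exists.

\begin{defn}
The packing exponent of $A$ is $\rho(A)=\lim_n\iota(A^n)^{1/n}=\inf_n\iota(A^n)^{1/n}$.
\end{defn}

The exponent is unchanged by any affine map that is injective on the affine hull of $A$.

\paragraph{Non-Degenerate Matrices:} Put
\[
A_M=\{M_i: i\in[p]\},\qquad \bar A_M=\{M_i-M_{i,1}\one: i\in[p]\}.
\]
Both sets have $p$ points. Define $\rho_-(M)=\rho(A_M)$ and $\rho_+(M)=\rho(\bar A_M)$.

We call $M$ \emph{non-degenerate} if $\one$ is not in the real span of $A_M-A_M$. The map $z\mapsto z-z_1\one$ is then injective on that span, so $\rho_-(M)=\rho_+(M)$. We denote the common value by $\rho(M)$. A matrix with equal row sums is non-degenerate, since its row differences are orthogonal to $\one$. This covers all vertex-transitive graphs. Lemma~\ref{lem:cube} covers the isometric subgraphs of hypercubes.

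\subsection{Sensing Capacity}
In the spirit of \cite{ASZ}, we measure a design by its source bits per observation, in units of $\frac12\log n$. The \emph{worst-case sensing capacity} is
\[
C(M)=\lim_{n\to\infty}\frac{n\log p}{m(M,n)\cdot\frac12\log n},
\]
when the limit exists. Equation~(\ref{eq:conj}) says that $C(M)=1$.

\section{Exact Identification: Worst-Case Setting}\label{sec:worst}
We first state the results of this section.

\begin{thm}[Necessity]\label{thm:nec}
For every $M$,
\[
m(M,n)\ \ge\ \left(2-O\Big(\frac{\log\log n}{\log n}\Big)\right)\frac{n\log\rho_-(M)}{\log n}.
\]
\end{thm}

\begin{thm}[Sufficiency]\label{thm:suf}
For every $M$,
\[
m(M,n)\ \le\ (2+o(1))\,\frac{n\log\rho_+(M)}{\log n}.
\]
\end{thm}

\begin{cor}\label{cor:main}
If $M$ is non-degenerate, then $m(M,n)=(2+o(1))\,n\log\rho(M)/\log n$. Thus $C(M)$ exists and equals $\log p/\log\rho(M)$, and (\ref{eq:conj}) holds if and only if $\rho(M)=p$.
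\end{cor}

The next theorem disproves the conjecture for graphs.

\begin{thm}[Graphs: Counterexamples]\label{thm:graph}
For $d\ge5$, let $v_1,v_2,v_3\in\{0,1\}^d$ be the indicator vectors of $\{1\}$, $\{2,3\}$ and $\{4,\ldots,d\}$. Delete these three vertices from the $d$-dimensional hypercube. The resulting graph is connected and has $p=2^d-3$ vertices. Its distance matrix $M$ is non-degenerate, and
\[
p+\tfrac16\ <\ \frac{p^2}{p-\frac16}\ \le\ \rho(M)\ \le\ p+2 .
\]
In particular, (\ref{eq:conj}) fails for this graph.
\end{thm}

For $d=5$ the deleted vertices are $10000$, $01100$ and $00011$, and $p=29$. The excess over (\ref{eq:conj}) in these examples is a small constant factor. For matrices we can say how large the excess can be.

\begin{thm}[Matrices: Range of the Exponent]\label{thm:matrix}
\leavevmode
\begin{itemize}
\item[a.] Every $M$ satisfies $\rho_+(M)\le\min\{r(M),\,p^2-p+1\}$.
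\item[b.] For $k\ge2$, let $M$ have the rows $(0,a)$ with
\[
a\in\{0,1,\ldots,k-1\}\cup\{2k-1,3k-1,\ldots,k^2-1\}.
\]
Then $M$ is non-degenerate, $p=2k-1$, and $\rho(M)=k^2$.
\end{itemize}
\end{thm}

So the ratio of $m(M,n)$ to the conjectured value is asymptotically less than two, and it approaches two in part (b) as $k$ grows.

\begin{remark}
Theorem~\ref{thm:suf} also proves (\ref{eq:conj}) whenever some power of $\bar A_M$ tiles its lattice by a sublattice. This goes beyond the criterion $r(M)=p$ of \cite{JP}. The rows $(0,0)$, $(0,1)$, $(0,5)$ have $r(M)=6$, but reduction modulo $3$ shows that $\rho(M)=3$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:nec}: Necessary Conditions}
The first lemma bounds the number of all possible outputs of an integer matrix, including the atypical ones. Its prior has dependent coordinates, so the Gaussian entropy bound must be applied to the observations jointly.

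\begin{lem}\label{lem:count}
Let $\Phi\in\Z^{m\times N}$, and let $\mathcal Z\subset\Z^N$ be a nonempty set of vectors of Euclidean norm at most $R$. Then
\[
\log|\Phi\mathcal Z|\ \le\ m\log\left(\sqrt{2\pi e}\,\Big(1+\frac{R\,\|\Phi\|_F}{m}\Big)\right).
\]
\end{lem}
\begin{proof}
Choose one preimage in $\mathcal Z$ for each point of $\Phi\mathcal Z$, and let $\mathbf Z$ be uniform on these preimages. Its covariance matrix $\Sigma$ has trace at most $R^2$. Let $\mathbf U$ be independent of $\mathbf Z$ and uniform on $[0,1)^m$.

The vector $\Phi\mathbf Z$ is uniform on a set of integer points, so $\Phi\mathbf Z+\mathbf U$ has differential entropy $\log|\Phi\mathcal Z|$. Its covariance is $\Phi\Sigma\Phi^T+\frac1{12}I$. A Gaussian has the largest entropy for a given covariance, and hence
\[
\log|\Phi\mathcal Z|\le\sum_{j=1}^m\tfrac12\log\big(2\pi e(\sigma_j^2+\tfrac1{12})\big)\le\sum_{j=1}^m\log\big(\sqrt{2\pi e}\,(1+\sigma_j)\big).
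\]
Here $\sigma_1,\ldots,\sigma_m$ are the singular values of $\Phi\Sigma^{1/2}$, padded with zeros if necessary. The Cauchy--Schwarz inequality for the trace norm gives
\[
\sum_j\sigma_j\le\|\Phi\|_F\,\|\Sigma^{1/2}\|_F\le R\,\|\Phi\|_F .
\]
Concavity of the logarithm completes the proof.
\end{proof}

The second lemma converts a small set of outputs into a packing.

\begin{lem}\label{lem:hash}
Let $B\subset\Z^N$ be finite, and let $\Phi\in\Z^{m\times N}$ be injective on $B$. Suppose that $\|\Phi z\|_\infty\le|B|$ for all $z\in B-B$. Then $\iota(B)\le2\,|\Phi(B-B)|$.
\end{lem}
\begin{proof}
Put $W=|\Phi(B-B)|$, so that $W\ge|B|$. By Bertrand's postulate there is a prime $\ell$ with $W<\ell\le2W$. Every nonzero $w\in\Phi(B-B)$ remains nonzero modulo $\ell$. So for $c$ uniform in $(\Z/\ell\Z)^m$, the event $\ip{c}{w}\equiv0$ has probability $1/\ell$. There are fewer than $\ell$ such $w$, so some $c$ avoids all these events.

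The subgroup $\{z\in L(B):\ip{c}{\Phi z}\equiv0 \bmod \ell\}$ has index at most $\ell$. It contains no nonzero $z\in B-B$, because $\Phi z\neq0$ for every such $z$.
\end{proof}

Now let $S$ be a resolving set of size $m=m(M,n)$. Let $\Phi$ be the $m\times qn$ matrix whose row $\bs$ has ones in the positions $(t,s_t)$, $t\in[n]$, and zeros elsewhere. The observations are $\Phi(M_{X_1},\ldots,M_{X_n})$, so $\Phi$ is injective on $B=A_M^n$. Also $\|\Phi\|_F=\sqrt{mn}$.

Every $z\in B-B$ satisfies $\|z\|_2\le K\sqrt n$ and $\|\Phi z\|_\infty\le Kn$. For large $n$ we have $Kn\le p^n=|B|$. Lemmas~\ref{lem:hash} and \ref{lem:count} therefore give
\begin{equation}\label{eq:key}
n\log\rho_-(M)\ \le\ \log\iota(B)\ \le\ 1+m\log\left(\sqrt{2\pi e}\,\Big(1+\frac{Kn}{\sqrt m}\Big)\right).
\end{equation}
Since $\rho_-(M)\ge2$ and $m\ge1$, this first shows that $m=\Omega(n/\log n)$. Hence $n/\sqrt m=O(\sqrt{n\log n})$, and the last logarithm in (\ref{eq:key}) is at most $\frac12\log n+O(\log\log n)$. The theorem follows.\qed

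\subsection{Proof of Theorem~\ref{thm:suf}: Sufficient Conditions}
Fix $b\ge1$ and put $J=\iota(\bar A_M^{\,b})\geq2$. We construct resolving sets of size
\begin{equation}\label{eq:target}
(2+o(1))\,\frac{n}{\log n}\cdot\frac{\log J}{b}.
\end{equation}
Taking the infimum over $b$ then proves the theorem.

First we turn the packing into a single integer that identifies a long block of the signal.

\begin{lem}\label{lem:weights}
There is a constant $\kappa=\kappa(M,b)$ with the following property. For every $\nu\ge1$ there are vectors $w_1,\ldots,w_{\nu b}\in\Z^q$, each with zero sum and with $\|w_t\|_1\le\kappa J^\nu$, such that
\[
\bX\longmapsto\sum_{t=1}^{\nu b}\ip{w_t}{M_{X_t}}
\]
is injective on $[p]^{\nu b}$.
\end{lem}
\begin{proof}See Appendix.\end{proof}

The next lemma is the device of \cite{Lin71,JP}. It lets alternating sums of observations produce these weights.

\begin{lem}\label{lem:mobius}
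Let $T\subseteq[\tau]$ be nonempty, and let $w\in\Z^q$ have zero sum and $\|w\|_1\le2^{|T|}$. There is a map $g$ from the subsets of $[\tau]$ to $[q]$ such that
\[
\sum_{U\subseteq T'}(-1)^{|U|}e_{g(U)}=
\begin{cases}w&\text{if }T'=T,\\ 0&\text{if }T'\not\subseteq T.\end{cases}
\]
\end{lem}
\begin{proof}See Appendix.\end{proof}

Set
\[
\tau=\lfloor\log n-2\log\log n\rfloor,\qquad \tau_0=\frac\tau2-\tau^{2/3},\qquad \nu=\left\lfloor\frac{\tau_0-\log\kappa}{\log J}\right\rfloor .
\]
Let $\mathcal T$ be the family of sets $T\subseteq[\tau]$ with $|T|\ge\tau_0$. By Chebyshev's inequality, $|\mathcal T|=(1-o(1))2^\tau$. Every $T\in\mathcal T$ satisfies $\kappa J^\nu\le2^{|T|}$.

Divide the coordinates of $\bX$ into groups of size
\[
n_0=|\mathcal T|\,\nu b=(1+o(1))\,\frac{2^\tau\tau b}{2\log J}=o(n).
\]
Complete the last group with dummy coordinates of known value, whose contributions the decoder can add itself. We show that $2^\tau$ landmarks identify any one group.

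Split the group into blocks of length $\nu b$, indexed by $T\in\mathcal T$. Give the coordinates of each block the weights of Lemma~\ref{lem:weights}. For a coordinate $t$ in block $T$, let $g_t$ be the map that Lemma~\ref{lem:mobius} provides for $T$ and the weight of $t$. For each $U\subseteq[\tau]$, define the landmark $\bs(U)$ by $s_t(U)=g_t(U)$ inside the group and $s_t(U)=1$ outside it.

For $T'\in\mathcal T$ the decoder computes
\[
\sum_{U\subseteq T'}(-1)^{|U|}\,Y_{\bs(U)}(\bX)=\sum_t\Big\langle\sum_{U\subseteq T'}(-1)^{|U|}e_{s_t(U)},\ M_{X_t}\Big\rangle .
\]
Coordinates outside the group contribute zero, since $T'$ is nonempty. So do the blocks $T$ with $T'\not\subseteq T$. Block $T'$ contributes the integer of Lemma~\ref{lem:weights}. All remaining contributions come from blocks $T\supsetneq T'$.

The decoder treats the sets $T'$ in order of decreasing size. At each step the remaining contributions are already known. Subtracting them leaves the integer that identifies block $T'$.

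In total we use at most $2^\tau\lceil n/n_0\rceil$ landmarks, which is (\ref{eq:target}).\qed

\subsection{Proof of Theorem~\ref{thm:graph}: Graph Case}
We need a lower bound on $\rho$ that survives taking powers. The following is the Delsarte--Lov\'asz bound in our setting.

\begin{lem}\label{lem:fourier}
Let $A\subset\Z^d$ be finite, and let $f$ be a real function supported on $A-A$ with $f(0)>0$. Suppose that $F(\theta)=\sum_zf(z)e^{i\ip z\theta}\ge0$ for all $\theta\in\Real^d$. Then $\rho(A)\ge F(0)/f(0)$.
\end{lem}
\begin{proof}See Appendix.\end{proof}

\begin{lem}\label{lem:cube}
Suppose that $V\subseteq\{0,1\}^d$ induces a subgraph of the hypercube in which graph distance equals Hamming distance. Then its distance matrix $M$ is non-degenerate, and $\rho(M)=\rho(V)$.
\end{lem}
\begin{proof}
We have $M_{x,y}=\ip{x}{\one-2y}+\ip{\one}{y}$. So $x\mapsto M_x$ is affine, with linear part
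\[
Ez=(\ip z{\one-2y})_{y\in V}.
\]
Let $z$ lie in the span of $V-V$, and suppose that $Ez$ is a constant vector. Then $z$ is orthogonal to $V-V$, so $z=0$. Thus $E$ is injective on that span, and the image of the span does not contain $\one$.
\end{proof}

Let $V=\{0,1\}^d\setminus\{v_1,v_2,v_3\}$. The Hamming distances between the deleted vertices are $3$, $d-2$ and $d-1$, all of which lie in $[3,d-1]$.

\paragraph{Distances.} Let $x,y\in V$ be at Hamming distance at least two. Then $x$ has at least two neighbours in the hypercube that are closer to $y$. Any two of them are at distance two, so at most one was deleted. By induction, graph distance on $V$ equals Hamming distance. Lemma~\ref{lem:cube} applies, and it remains to bound $\rho(V)$.

\paragraph{Differences.} Put $y_j=2v_j-\one\in\{\pm1\}^d$. We claim that
\begin{equation}\label{eq:diff}
V-V=\{0,\pm1\}^d\setminus\{\pm y_1,\pm y_2,\pm y_3\}.
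\end{equation}
A nonzero $z\in\{0,\pm1\}^d$ with $k$ zero coordinates is the difference of exactly $2^k$ pairs of hypercube vertices, and these pairs are disjoint.
\begin{itemize}
\item If $k\ge2$, three deletions cannot meet all the pairs.
\item If $k=1$, a vertex of one pair and a vertex of the other are at distance $1$ or $d$. They cannot both have been deleted, so one pair survives.
\item If $k=0$, the only pair consists of the vertices $(\one\pm z)/2$. It contains a deleted vertex exactly when $z=\pm y_j$ for some $j$.
\end{itemize}
This proves (\ref{eq:diff}). Since $v_1+v_2+v_3=\one$, we also have
\begin{equation}\label{eq:rel}
y_1+y_2+y_3=-\one,\qquad\text{and}\qquad \pm\one\in V-V .
\end{equation}

\paragraph{Lower bound.} For $\sigma\in\{\pm1\}^3$, let $V_\sigma$ be the hypercube with the three vertices $(\one+\sigma_jy_j)/2$ removed. These vertices are distinct, so $|V_\sigma|=p$. The set $V_\sigma$ omits one vertex from each of the three antipodal pairs $(\one\pm y_j)/2$. By (\ref{eq:diff}), $V_\sigma-V_\sigma\subseteq V-V$. Therefore the trigonometric polynomial
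\[
F_0(\theta)=\frac18\sum_\sigma\Big|\sum_{x\in V_\sigma}e^{i\ip x\theta}\Big|^2
\]
has all its frequencies in $V-V$. Its constant term is $p$, and $F_0(0)=p^2$.

Write $\varphi_j=\ip{y_j}\theta/2$ and $\Pi=\prod_{k=1}^d2\cos(\theta_k/2)$. After multiplication by the unimodular factor $e^{-i\ip\one\theta/2}$, the inner sum becomes $\Pi-\sum_je^{i\sigma_j\varphi_j}$. Since $\Pi$ is real, averaging over the signs gives
\[
F_0(\theta)=\Big(\Pi-\sum_{j=1}^3\cos\varphi_j\Big)^2+\sum_{j=1}^3\sin^2\varphi_j .
\]
The inequality $|\sin(\alpha+\beta)|\le|\sin\alpha|+|\sin\beta|$ and Cauchy--Schwarz give
\[
\sin^2(\varphi_1+\varphi_2+\varphi_3)\le3\sum_{j=1}^3\sin^2\varphi_j .
\]
By (\ref{eq:rel}), $\varphi_1+\varphi_2+\varphi_3=-\ip\one\theta/2$. Hence
\[
F(\theta):=F_0(\theta)-\tfrac13\sin^2\frac{\ip\one\theta}2=F_0(\theta)-\tfrac16+\tfrac16\cos\ip\one\theta\ \ge\ 0 .
\]
The frequencies of $F$ lie in $V-V$, again by (\ref{eq:rel}). Its constant term is $p-\frac16$, and $F(0)=p^2$. Lemma~\ref{lem:fourier} yields $\rho(V)\ge p^2/(p-\frac16)>p+\frac16$.

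\paragraph{Upper bound.} Consider the linear form $z\mapsto\sum_{k=1}^d2^{k-1}y_{1,k}z_k$ on $\{0,\pm1\}^d$. It vanishes only at $z=0$. Its absolute value is less than $2^d-1$ except at $\pm y_1$, and these two points are not in $V-V$. Its kernel modulo $2^d-1=p+2$ is therefore a lattice packing for $V$.\qed

\subsection{Proof of Theorem~\ref{thm:matrix}: Matrix Case}
For part (a), take a zero-sum $w$ attaining $r=r(M)$. Let $\gamma$ be the common difference of the corresponding progression. The map $z\mapsto\ip wz/\gamma$ is integer valued on $L(\bar A_M)$. On nonzero elements of $\bar A_M-\bar A_M$ it is nonzero and less than $r$ in absolute value. Its kernel modulo $r$ is a packing, so $\rho_+(M)\le r$.

Next apply Lemma~\ref{lem:hash} to $B=\bar A_M^{\,n}$ with $\Phi$ the identity. For large $n$ it gives
\[
\iota(B)\le2\,|\bar A_M-\bar A_M|^n\le2(p^2-p+1)^n .
\]
Taking $n$-th roots finishes part (a).

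For part (b), all row differences have first coordinate zero, so $M$ is non-degenerate. Let $A\subset\Z$ be the set of second coordinates. For $1\le j\le k$, the differences $(jk-1)-a$ with $0\le a\le k-1$ fill the interval $[(j-1)k,\,jk-1]$. Hence $A-A$ consists of all integers of absolute value less than $k^2$.

Thus $A$ has the same difference set as $A'=\{0,\ldots,k^2-1\}$. So $A^n$ and $(A')^n$ have the same lattice packings, and $\rho(A)=\rho(A')\ge k^2$. The packing $k^2\Z$ gives equality.\qed

\section{Identification with Vanishing Error: Bayesian Signal Model}\label{sec:bayes}
In this section $\bX$ is uniform on $[p]^n$, and $M$ may be degenerate.

\begin{thm}\label{thm:bayes}
Fix $\epsilon\in(0,1)$.
\begin{itemize}
\item[a.] \textbf{Necessity}: With $m\le(2-\epsilon)\,n\log p/\log n$ landmarks, every decoder has error probability at least $\epsilon/2-o(1)$.
\item[b.] \textbf{Sufficiency}: With $m=\lceil(2+\epsilon)\,n\log p/\log n\rceil$ independent uniform landmarks, each fixed signal is determined by its observations with probability $1-o(1)$, uniformly in the signal. Hence some set of at most $m$ landmarks has error probability $o(1)$.
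\end{itemize}
\end{thm}
\begin{proof}
For part (a), each observation is an integer with variance at most $K^2n$. As in Lemma~\ref{lem:count}, its entropy is at most $\frac12\log(2\pi e(K^2n+\frac1{12}))$. By Fano's inequality, the error probability is at least
\[
1-\frac{1+m\,(\frac12\log n+O(1))}{n\log p}\ \ge\ \frac\epsilon2-o(1).
\]

For part (b), fix a signal $x$, and let $x'$ differ from it in $h\ge1$ coordinates. For a uniform landmark $\bs$, the difference $Y_{\bs}(x)-Y_{\bs}(x')$ is a sum of $h$ independent integer random variables. By our standing assumption on $M$, none of them has an atom of mass greater than $1-1/q$. The sum therefore vanishes with probability at most $1-1/q$.

The Kolmogorov--Rogozin inequality \cite{Rog} gives a second bound. It states that if independent integer random variables have largest atoms $\alpha_1,\ldots,\alpha_h$, then every atom of their sum is $O\big((\sum_j(1-\alpha_j))^{-1/2}\big)$. So our sum vanishes with probability $O(h^{-1/2})$.

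Put $h_0=\lceil n/\log^3n\rceil$. At most $(np)^{h_0}$ signals $x'$ have $h\le h_0$. The expected number of $x'\ne x$ with the same observations as $x$ is thus at most
\[
(np)^{h_0}(1-1/q)^m+p^n\big(O(h_0^{-1/2})\big)^m .
\]
The first term is $2^{O(n/\log^2n)-\Omega(n/\log n)}$. The second is $2^{-(\epsilon/2-o(1))n\log p}$. Both tend to zero.
\end{proof}

\subsection{Comparing the Worst-Case and Bayesian Settings}
With vanishing error the sensing capacity equals one for every $M$. In the worst case it equals $\log p/\log\rho(M)\in(\frac12,1]$ for non-degenerate $M$, and it is less than one for the graphs of Theorem~\ref{thm:graph}. At rates between these two values, each signal is identified by almost every design, yet no design identifies all signals. A worst-case design must separate every difference of signals from zero. Its cost is therefore governed by the geometry of the difference set rather than by the number of signals.

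Two questions remain open. First, $\rho$ is defined by a limit, and we have no finite formula for it in general. Second, for degenerate $M$ we have only the two bounds of Theorems~\ref{thm:nec} and \ref{thm:suf}. The graph $K_6\setminus K_3$, singled out in \cite{JP} as the smallest one with $r(M)>p$, is degenerate. The rows of its three vertices of degree three sum to $\one$ plus the sum of the other three rows. Our results refute the general conjectures, but they do not decide whether (\ref{eq:conj}) holds for that particular graph.

\section{Appendix}
\subsection{Proof of Lemma~\ref{lem:weights}}
Write $\bar a_i=M_i-M_{i,1}\one$ and $L=L(\bar A_M)$. Let $\Lambda\subseteq L^b$ be a lattice packing for $\bar A_M^{\,b}$ of index $J$. By the Smith normal form, there are homomorphisms $\phi_1,\ldots,\phi_k:L^b\to\Z$ and integers $d_1,\ldots,d_k\ge2$ with product $J$ such that
\[
\Lambda=\{z\in L^b:\ d_l\text{ divides }\phi_l(z)\text{ for every }l\}.
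\]
For $\xi\in[p]^b$ put
\[
\psi_l(\xi)=\phi_l(\bar a_{\xi_1}-\bar a_1,\ldots,\bar a_{\xi_b}-\bar a_1).
\]
Since $\Lambda$ is a packing, the residues $\psi_l(\xi)\bmod d_l$, $l\in[k]$, determine $\xi$. Let $\Gamma\ge1$ be an integer that bounds every $|\psi_l(\xi)|$.

Split $\bX\in[p]^{\nu b}$ into pieces $\xi^0,\ldots,\xi^{\nu-1}\in[p]^b$, and set
\[
\Psi_l(\bX)=\sum_{j=0}^{\nu-1}d_l^{\,j}\,\psi_l(\xi^j).
\]
The integers $\Psi_1,\ldots,\Psi_k$ determine $\bX$. Indeed, their residues modulo $d_1,\ldots,d_k$ determine $\xi^0$. We then subtract $\psi_l(\xi^0)$ from $\Psi_l$, divide by $d_l$, and repeat.

We have $|\Psi_l|\le\Gamma d_l^{\,\nu}$. Put $N_1=1$ and $N_{l+1}=3\Gamma d_l^{\,\nu}N_l$. The single integer $\Psi=\sum_lN_l\Psi_l$ determines $\Psi_1$ by reduction modulo $3\Gamma d_1^{\,\nu}$. In the same way it then determines $\Psi_2,\ldots,\Psi_k$. So $\Psi$ is injective. Each multiplier $N_ld_l^{\,j}$ occurring in $\Psi$ is at most $(3\Gamma)^kJ^\nu$.

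It remains to express $\Psi$ in terms of the rows of $M$. The restriction of $\phi_l$ to the $t$-th factor of $L^b$ extends to a rational linear form on $\mathbb Q^q$. All vectors in $L$ have first coordinate zero, so we may choose the first coefficient of this form to make its coefficients sum to zero. Let $\Delta$ be a common denominator of all these forms. We obtain zero-sum integer vectors $u_{l,t}$ and constants $c_l$ with
\[
\Delta\,\psi_l(\xi)=\sum_{t=1}^b\ip{u_{l,t}}{M_{\xi_t}}+c_l .
\]
Here we used $\ip{u_{l,t}}{\one}=0$ to replace $\bar a_{\xi_t}$ by $M_{\xi_t}$.

Give the $t$-th coordinate of the piece $\xi^j$ the weight $\sum_lN_ld_l^{\,j}u_{l,t}$. The resulting map differs from $\Delta\Psi$ by a constant, so it is injective. Each weight has zero sum and $\ell_1$ norm at most $\kappa J^\nu$, where
\[
\kappa=k(3\Gamma)^k\max_{l,t}\|u_{l,t}\|_1
\]
does not depend on $\nu$.\qed

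\subsection{Proof of Lemma~\ref{lem:mobius}}
The set $T$ has $2^{|T|-1}$ subsets of even size and equally many of odd size. The positive and negative parts of $w$ each have total mass $\|w\|_1/2\le2^{|T|-1}$.

For each $j$ with $w_j>0$, assign the value $j$ to $w_j$ even subsets. For each $j$ with $w_j<0$, assign the value $j$ to $|w_j|$ odd subsets. Equally many even and odd subsets remain, and we assign the value $1$ to all of them. This defines $g$ on the subsets of $T$ and gives the case $T'=T$.

Extend $g$ by $g(U)=g(U\cap T)$. If $T'\not\subseteq T$, choose an element of $T'\setminus T$. Adding or removing this element preserves $g(U)$ and reverses the sign $(-1)^{|U|}$. The terms of the sum therefore cancel in pairs.\qed

\subsection{Proof of Lemma~\ref{lem:fourier}}
Let $\Lambda$ be a lattice packing for $A^n$ of index $J$. Exactly $J$ characters of $L(A)^n$ are trivial on $\Lambda$. Each has the form
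\[
(z_1,\ldots,z_n)\longmapsto\prod_{t=1}^ne^{i\ip{z_t}{\theta_t}}
\]
for some $\theta_1,\ldots,\theta_n\in\Real^d$. Summing over these characters and using orthogonality gives
\[
\sum\prod_{t=1}^nF(\theta_t)=J\sum_{z\in\Lambda}\prod_{t=1}^nf(z_t)=J\,f(0)^n .
\]
The last step holds because $\Lambda\cap(A-A)^n=\{0\}$. Every term on the left is nonnegative, and the trivial character contributes $F(0)^n$. Hence $J\ge(F(0)/f(0))^n$ for every $n$.\qed

\end{document}
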